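# A short proof that spectra in dimension one are periodic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iosevich and Kolountzakis proved that every spectrum of a bounded measurable set $\Omega\subset\mathbb R$ of measure one is periodic, with integer periods. We give a self-contained proof consisting of one lemma and the pigeonhole principle. The idea is to expand an exponential from one spectrum in the basis given by another, and to apply Jensen's inequality for analytic functions to the remainder. The proof uses no distributions, spectral gaps, density theorems, Hardy space theory or shift spaces.

## 1. Introduction

Throughout, $\Omega\subset\mathbb R$ is a bounded measurable set of measure $1$, and $e_\lambda(x)=e^{2\pi i\lambda x}$. A set $\Lambda\subset\mathbb R$ is a *spectrum* of $\Omega$ if $\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\Omega)$.

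**Theorem** (Iosevich and Kolountzakis [5]). *If $\Lambda$ is a spectrum of $\Omega$, then $\Lambda+T=\Lambda$ for some $T>0$, and every such $T$ is an integer.*

### Previous proofs

Bose and Madan [3] proved the theorem for finite unions of intervals, and Kolountzakis [7] simplified their proof. Both arguments use a finite-dimensional space built from the endpoints of the intervals.

The proof for general $\Omega$ in [5] has five steps.

1. A density theorem for tilings [9] shows that $\Lambda$ has bounded gaps. The gaps are zeros of $\widehat{\mathbf 1_\Omega}$, so they take finitely many values.
2. A Fourier-analytic condition for tiling [6] shows that the distributional Fourier transform of $\sum_{\lambda\in\Lambda}\delta_\lambda$ vanishes on an interval, called a spectral gap.
3. The sequences of gaps that give this spectral gap are shown to form a closed shift space.
4. After a smoothing step, the F. and M. Riesz theorem shows that each such sequence is determined by any half-line.
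5. Compactness replaces half-lines by finite windows, and the pigeonhole principle gives a period.

To my knowledge this is the only previous proof of the full theorem. It is the one presented in the survey [8], and recent work such as [1, 4] quotes the theorem from [5]. Kolountzakis and Lev [10] observed that Steps 3–5 apply to any set with finitely many gap lengths and a spectral gap. For the related theorem of Szegő and Helson on finitely valued sequences indexed by $\mathbb Z$, Borichev, Sodin and Weiss [2] gave a proof without compactness, which also starts from a spectral gap.

### What is new

The contribution of this note is the proof. Suppose that two spectra $A$ and $B$ agree on a long interval ending at a point $p\in A\setminus B$. Expand $e_p$ in the basis given by $B$. The frequencies in that interval contribute nothing, by orthogonality in $A$. Those further to the left contribute very little. So, on $\Omega$, the function $e_p$ is almost a combination of exponentials of *higher* frequency. A direct estimate shows that this forces $B$ to have a point just to the right of $p$. That produces two zeros of $\widehat{\mathbf 1_\Omega}$ which are too close together.

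This estimate is the Lemma in Section 3. It replaces Steps 2–4 and the compactness argument in Step 5. It also gives bounded gaps, so neither of the results on tilings is needed. The only tools are the identities of Parseval and Plancherel, the isolation of zeros of analytic functions, and Jensen's formula.

The scheme "a finite window determines the set, and some window repeats" is taken from [3, 5, 7], and appears for integer tilings in Newman [11]. The principle that a function with one-sided frequencies cannot be too small on a set of positive measure goes back to Szegő and to F. and M. Riesz, and it also underlies [5]. The simplification comes from applying it to a finite exponential sum on the set $\Omega$ itself.

## 2. Elementary facts

Inner products and norms are those of $L^2(\Omega)$. Multiplication by $e_t$ and complex conjugation preserve orthonormal bases. Hence, if $\Gamma$ is a spectrum, so are $\Gamma+t$ and $-\Gamma$. Put

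$$
F(\xi)=\int_\Omega e^{-2\pi i\xi x}\,dx,\qquad f=|F|^2,\qquad Z=\{0\}\cup\{\xi\in\mathbb R:F(\xi)=0\}.
$$

Since $\langle e_\lambda,e_\mu\rangle=F(\mu-\lambda)$, every spectrum $\Gamma$ satisfies

$$
\Gamma-\Gamma\subset Z. \tag{1}
$$

Since $\Omega$ is bounded, $F$ is entire, and $F(0)=1$. So $Z$ has finitely many points in each bounded interval. By (1), the same holds for every spectrum.

By Plancherel's theorem, applied to $\mathbf 1_\Omega$ and $x\mathbf 1_\Omega$, both $F$ and $F'$ lie in $L^2(\mathbb R)$. Thus $f$ and $f'=2\operatorname{Re}(F'\overline F)$ are integrable on $\mathbb R$, and $\int f=1$.

We use Jensen's inequality in its standard half-plane form. If $G$ is a finite linear combination of exponentials $e^{2\pi i\gamma z}$ with $\gamma\ge0$, then for $x\in\mathbb R$ and $y>0$,

$$
\log|G(x+iy)|\le\int_{\mathbb R}\log|G(x+t)|\,P_y(t)\,dt,\qquad P_y(t)=\frac{y}{\pi(t^2+y^2)}. \tag{2}
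$$

Indeed, $g(w)=G\big(x+iy\frac{1+w}{1-w}\big)$ is bounded and analytic in the unit disc. Jensen's formula gives $\log|g(0)|\le\frac1{2\pi}\int_0^{2\pi}\log|g(re^{i\theta})|\,d\theta$ for $r<1$. The integrands are uniformly bounded above, so Fatou's lemma lets us pass to $r=1$. The substitution $t=-y\cot(\theta/2)$ then gives (2).

## 3. The lemma

**Lemma.** *For every $\delta>0$ there is $L=L(\delta)>0$, depending only on $\Omega$ and $\delta$, with the following property. For every spectrum $\Gamma$ and every $p\in\mathbb R$, some $\gamma\in\Gamma\cap[p-L,\,p+\delta)$ satisfies $\langle e_p,e_\gamma\rangle\ne0$.*

**Proof.** Translating $\Gamma$, we may assume that $p=0$. Decreasing $\delta$ strengthens the statement, so we may assume that $Z\cap(0,\delta)=\emptyset$. By (1), distinct points of $\Gamma$ are then at least $\delta$ apart.

*Choice of $L$.* Put

$$
y=\frac1\delta,\qquad W(u)=\int_\Omega P_y(u-x)\,dx,\qquad \omega=\int_\Omega W,\qquad \varepsilon=e^{-7/\omega}.
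$$

Since $P_y$ is positive and has integral $1$, we have $0<W\le1$ and $\omega>0$. Choose $L>\delta$ so large that

$$
\int_{|\xi|>L-\delta}\big(f/\delta+|f'|\big)\,d\xi\le\varepsilon. \tag{3}
$$

This choice does not depend on $\Gamma$. For $\xi\in[\gamma,\gamma+\delta)$ we have $f(\gamma)\le f(\xi)+\int_\gamma^{\gamma+\delta}|f'|$. Averaging over $\xi$ gives $f(\gamma)\le\int_\gamma^{\gamma+\delta}(f/\delta+|f'|)$. The intervals $[\gamma,\gamma+\delta)$, $\gamma\in\Gamma$, are disjoint, so

$$
\sum_{\gamma\in\Gamma,\ |\gamma|>L}|F(\gamma)|^2\le\varepsilon. \tag{4}
$$

*Three estimates.* Suppose, for a contradiction, that $F(\gamma)=0$ for all $\gamma\in\Gamma\cap[-L,\delta)$. In $L^2(\Omega)$ we have the expansion $1=\sum_{\gamma\in\Gamma}F(\gamma)e_\gamma$, with $\sum|F(\gamma)|^2=1$. Consider the remainder

$$
G(z)=1-\sum_{\gamma\in\Gamma,\ |\gamma|\le L}F(\gamma)\,e^{2\pi i\gamma z}.
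$$

By our supposition, only frequencies $\gamma\ge\delta$ contribute to this finite sum. It has the following properties.

**(a)** $\int_\Omega|G|^2\le\varepsilon$. This follows from Parseval's identity and (4).

**(b)** $\int_\Omega|G(x+t)|^2\,dx\le4$ for every real $t$. Translation by $t$ multiplies each coefficient $F(\gamma)$ by a number of modulus $1$. By orthonormality, $\|1-G(\cdot+t)\|\le1$, and so $\|G(\cdot+t)\|\le 2$.

**(c)** $|G(x+iy)|\ge\frac12$ for every real $x$. The $n$-th point of $\Gamma\cap[\delta,\infty)$ is at least $n\delta$, and $|F(\gamma)|\le1$. Hence $|1-G(x+iy)|\le\sum_{n\ge1}e^{-2\pi n}<\frac12$.

*The contradiction.* For any measurable $h$ that is bounded above, Tonelli's theorem gives

$$
\int_{\mathbb R}hW=\int_\Omega\int_{\mathbb R}h(x+t)\,P_y(t)\,dt\,dx.
$$

From (a) with $W\le 1$, from (b), and from (c) with (2), we therefore obtain respectively

$$
\int_\Omega|G|^2W\le\varepsilon,\qquad \int_{\mathbb R}|G|^2W\le4,\qquad \int_{\mathbb R}\big(\log|G|^2\big)W\ge-\log4.
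$$

Since $\log s\le s$, we have

$$
\log|G|^2\le\log\varepsilon+|G|^2/\varepsilon\quad\text{on }\Omega,\qquad \log|G|^2\le|G|^2\quad\text{on }\mathbb R\setminus\Omega.
$$

Integrating against $W$ gives

$$
-\log4\le\omega\log\varepsilon+1+4=-2.
$$

This is false, because $4<e^2$. $\square$

## 4. Proof of the theorem

Put $D=L(1)+1$. The Lemma, applied with $\delta=1$ at the point $p-1$, shows that every spectrum meets every interval $[p-D,p)$. In particular, every spectrum is infinite.

Choose $\delta\in(0,1]$ such that distinct points of the finite set $Z\cap[0,D+1]$ are at least $\delta$ apart. Put $R=\max\{D,L(\delta)\}$.

**Two spectra that agree on $[-R,R]$ are equal.** Suppose that $A\neq B$ are such spectra. Let $p$ be a point of their symmetric difference with $|p|$ minimal. Reflecting both sets and exchanging them if necessary, we may assume that $p>R$ and $p\in A\setminus B$. By minimality, $A$ and $B$ agree on $[p-R,p)$.

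The Lemma gives $b\in B\cap[p-R,\,p+\delta)$ with $\langle e_p,e_b\rangle\ne0$. We have $b\neq p$, because $p\notin B$. If $b<p$, then $b\in A$, and $e_b$ would be orthogonal to $e_p$. Hence

$$
p<b<p+\delta.
$$

Take $q\in A\cap[p-D,p)$. Then also $q\in B$. By (1), applied to $A$ and to $B$, both $p-q$ and $b-q$ lie in $Z\cap[0,D+1]$. They are distinct and less than $\delta$ apart, which contradicts the choice of $\delta$.

**A period exists.** Let $\Lambda$ be a spectrum. By (1), for each $\lambda\in\Lambda$ the set $(\Lambda-\lambda)\cap[-R,R]$ is a subset of the finite set $Z\cap[-R,R]$. Since $\Lambda$ is infinite, two of its points $\lambda<\lambda'$ give the same subset. The spectra $\Lambda-\lambda$ and $\Lambda-\lambda'$ are then equal, so $\lambda'-\lambda$ is a period of $\Lambda$.

**Every period is an integer.** Let $T>0$ be a period, and write $\Lambda=S+T\mathbb Z$ with $S=\Lambda\cap[0,T)$. Parseval's identity for $e_\xi$ reads $\sum_{\lambda\in\Lambda}f(\lambda-\xi)=1$. Integrating over $\xi\in[0,T)$ gives

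$$
T=\sum_{s\in S}\sum_{n\in\mathbb Z}\int_0^Tf(s+nT-\xi)\,d\xi=\#S\int_{\mathbb R}f=\#S.
$$

This proves the theorem. $\blacksquare$

**Remark.** In [5] the size of the determining window comes from compactness. Here $R$ is specified by (3) and by the spacing of the zeros of $F$ in $[0,D+1]$. This gives a bound on the period. If $T$ is the least positive period of $\Lambda$, then the $T$ spectra $\Lambda-s$, $s\in S$, are distinct, so they meet $[-R,R]$ in distinct subsets of $Z$. Hence $T\le 2^{\#(Z\cap[-R,R])}$.
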